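\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\ram}[2]{R(J_{#1},J_{#2})}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\VO}{VO_6^-(2)}

\title{A short proof of $R(K_5-e,K_6-e)=37$ and $R(K_5-e,K_7-e)=65$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $J_k$ for $K_k-e$. Goedgebeur and Van Overberghe proved that $\ram{5}{6}=37$ and $\ram{5}{7}=65$, and that the extremal graph for $\ram{5}{7}$ is unique. We give a shorter route to all three statements. One inequality on triangles replaces the catalogue of $(J_4,J_6)$-graphs, a calculation with a quadratic form replaces the computer checks of the lower bounds, and a parity argument replaces the two classification theorems behind uniqueness. Only two facts are quoted, published in 1991 and 1993, and both are also needed in the original proof. Everything else is done by hand.

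\bigskip\noindent\textbf{Keywords:} Ramsey number, almost-complete graph, triangle counting, affine polar graph
\end{abstract}

\section{Introduction}
\label{sect:intro}

Graphs are finite and simple, $G[X]$ is the subgraph of $G$ induced by $X$, and $J_k$ is the complete graph $K_k$ with one edge deleted. A \emph{$(J_k,J_l)$-graph} is a graph that has no subgraph $J_k$ and whose complement has no subgraph $J_l$. If it has $n$ vertices, we call it a \emph{$(J_k,J_l;n)$-graph}. The \emph{Ramsey number} $\ram{k}{l}$ is the least $n$ for which there is no such graph, and the $(J_k,J_l)$-graphs on $\ram{k}{l}-1$ vertices are called \emph{extremal}.

Few of these numbers are known; see the survey~\cite{survey}. Clapham et al.~\cite{CEHMS} showed that $\ram{5}{5}=22$, and McNamara and Radziszowski~\cite{MR} that $\ram{4}{6}=17$ and $\ram{4}{7}=28$. Lidick\'y and Pfender~\cite{LP} obtained $\ram{5}{6}\le 38$ and $\ram{5}{7}\le 65$ by semidefinite programming. Goedgebeur and Van Overberghe~\cite{GV} then proved that $\ram{5}{6}=37$ and $\ram{5}{7}=65$, and that the affine polar graph $\VO$ is the only $(J_5,J_7;64)$-graph. The neighbouring values $R(K_4,J_6)=30$~\cite{JKR} and $R(K_5,J_5)=30$~\cite{Ang} have since been found with the help of computers.

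This article reproves the three statements from~\cite{GV} just mentioned, for which we know of no other proof. The argument in~\cite{GV} uses the values of $\ram{4}{6}$, $\ram{5}{5}$ and $\ram{4}{7}$, together with four maximum edge numbers. These are read from a catalogue of almost $5.8$ million $(J_4,J_6)$-graphs and from the lists of $(J_5,J_5)$-graphs of orders $20$ and $21$. The two lower bounds are checked by computer. Uniqueness is deduced from the uniqueness of the $(J_4,J_7;27)$-graph~\cite{MR}, the classification by Buekenhout and Hubaut~\cite{BH} of the graphs that are locally this graph, and the independence number of the other graph in that classification.

Of all this we keep only $\ram{4}{6}\le 17$ and the maximum edge number of a $(J_5,J_5;20)$-graph. These two older results were obtained by computer, and we do not reprove them. The proof below therefore needs no computation of its own, but it is not independent of earlier computations.

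Section~\ref{sect:UB} contains the upper bounds. The use of Goodman's count and the final divisibility argument there are taken from~\cite{GV}, which in turn follows Radziszowski~\cite{Rad}. What we add is Lemma~\ref{lem:edges}, which gives the exact edge maxima for $(J_4,J_6)$-graphs of orders $15$ and $16$ in a few lines, and an averaging step that makes $\ram{5}{5}$ and the graphs of order $21$ unnecessary. In Section~\ref{sect:LB} we verify the two graphs proposed in~\cite{GV} by hand and prove uniqueness directly. Section~\ref{sect:further} states a remaining problem.

\section{Upper bounds on the Ramsey numbers}
\label{sect:UB}

\subsection{Definitions and preliminaries}

For a vertex $v$, let $N(v)$ be the set of its neighbours and $\overline N(v)$ the set of its non-neighbours other than $v$, and let $d(v)=|N(v)|$. Common neighbours and common non-neighbours of a set are always taken outside that set. A graph is a $(J_k,J_l)$-graph if and only if both of the following hold:
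\begin{itemize}
\item every clique of size $k-2$ has at most one common neighbour;
\item any $l$ vertices span at least two edges or, equivalently, every independent set of size $l-2$ has at most one common non-neighbour.
\end{itemize}
In such a graph, $N(v)$ induces a $(J_{k-1},J_l)$-graph and $\overline N(v)$ induces a $(J_k,J_{l-1})$-graph. The complement of a $(J_k,J_l)$-graph is a $(J_l,J_k)$-graph.

The two quoted results are the following.

\begin{fact}[McNamara and Radziszowski~\cite{MR}]
\label{fact:46}
A $(J_4,J_6)$-graph has at most $16$ vertices.
\end{fact}

\begin{fact}[Radziszowski~\cite{Rad}]
\label{fact:55}
A $(J_5,J_5;20)$-graph has at most $100$ edges.
\end{fact}

\noindent
Fact~\ref{fact:55} comes from the determination in~\cite{Rad} of the $125$ graphs of this kind, which was confirmed independently in~\cite{GV}.

\begin{lemma}
\label{lem:matching}
Let $l\ge 4$. The edges of a $(J_3,J_l;n)$-graph are pairwise disjoint, and if $n\ge l$ there are at least $n-l+2$ of them. Hence $n\le 2l-4$, with equality only if the graph is a perfect matching.
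\end{lemma}

\begin{proof}
The edges are disjoint because $J_3$ is the path with two edges. Suppose that $n\ge l$ and that there are $t$ edges, so that $2\le t\le n/2$. Deleting one end of every edge but one leaves $n-t+1$ vertices that span a single edge. Thus $n-t+1\le l-1$. The last statement follows from $n-l+2\le t\le n/2$.
\end{proof}

\subsection{Counting triangles}

In a $J_4$-free graph the degrees on a triangle cannot all be large. In a $(J_4,J_6)$-graph, on the other hand, the vertices of large degree are the ones that lie in the most triangles. Together these observations bound the average degree.

\begin{lemma}
\label{lem:edges}
A $(J_4,J_6;n)$-graph has at most $3n$ edges if $n\le 15$, and at most $50$ edges if $n=16$.
\end{lemma}

\begin{proof}
Put $\theta=6$ if $n\le 15$ and $\theta=19/3$ if $n=16$. A vertex outside a triangle $xyz$ has at most one neighbour in it, so
\[
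d(x)+d(y)+d(z)\le 6+(n-3)\le 3\theta .
\]
Let $t(x)$ be the number of triangles through $x$, which is the number of edges in $N(x)$. Summing over all triangles gives $\sum_x t(x)\,(d(x)-\theta)\le 0$. By Lemma~\ref{lem:matching}, we have $t(x)\ge 3$ if $d(x)\ge 7$, and $t(x)\le 3$ if $d(x)\le 6$. Since $6\le\theta<7$, in both cases $(t(x)-3)(d(x)-\theta)\ge 0$. Therefore
\[
3\sum_x (d(x)-\theta)\le \sum_x t(x)\,(d(x)-\theta)\le 0 .
\]
So there are at most $\theta n/2$ edges, and for $n=16$ this number is less than $51$.
\end{proof}

\begin{theorem}
\label{thm:ub}
$\ram{5}{6}\le 37$.
\end{theorem}

\begin{proof}
Suppose that $G$ is a $(J_5,J_6;37)$-graph. Let $e(v)$ be the number of edges in $N(v)$ and $\bar e(v)$ the number of non-adjacent pairs in $\overline N(v)$. We count triples of vertices as Goodman does~\cite{Goodman}. There are $\frac13\sum_v e(v)$ triangles and $\frac13\sum_v\bar e(v)$ independent triples. Every other triple has exactly two vertices that are adjacent to just one of the other two, so there are $\frac12\sum_v d(v)(36-d(v))$ other triples. The total is $\binom{37}{3}$. Hence the quantity
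\[
g(v):=2e(v)+2\bar e(v)+3d(v)(36-d(v))
\]
has average $36\cdot 35=1260$.

Fix $v$ and write $d=d(v)$. By Fact~\ref{fact:46} we have $d\le 16$, so the complement of $G[\overline N(v)]$ is a $(J_5,J_5)$-graph on $36-d\ge 20$ vertices. By Fact~\ref{fact:55}, any $20$ of its vertices span at most $100$ of the $190$ possible edges. Averaging over these $20$-sets gives
\[
2\bar e(v)\le \tfrac{10}{19}(36-d)(35-d).
\]
If $d\le 15$, then Lemma~\ref{lem:edges} yields
\[
g(v)\le 6d+\tfrac{10}{19}(36-d)(35-d)+3d(36-d)=\frac{12600+1456d-47d^2}{19}.
\]
The right-hand side is increasing for $d\le 15$, and at $d=15$ it equals $23865/19<1260$. If $d=16$, then Lemma~\ref{lem:edges} yields $g(v)\le 100+200+960=1260$.

It follows that every vertex has $d(v)=16$ and $e(v)=50$. Then $G$ has $37\cdot 50/3$ triangles, which is not an integer.
\end{proof}

\begin{corollary}
\label{cor:64}
A $(J_5,J_7)$-graph has at most $64$ vertices. If it has $64$, then it is $27$-regular, and the common neighbours of any two adjacent vertices induce a perfect matching with five edges.
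\end{corollary}

\begin{proof}
A vertex of a $(J_4,J_7)$-graph has at most $10$ neighbours by Lemma~\ref{lem:matching}, and at most $16$ non-neighbours by Fact~\ref{fact:46}. So a vertex of a $(J_5,J_7)$-graph has at most $1+10+16=27$ neighbours. By Theorem~\ref{thm:ub} it has at most $36$ non-neighbours, and the order is at most $1+27+36=64$. If the order is $64$, all these bounds are attained at every vertex, and the equality case of Lemma~\ref{lem:matching} applies.
\end{proof}

\section{Lower bounds and extremal graphs}
\label{sect:LB}

\subsection{The affine polar graph}

On $V=\F^6$ consider the quadratic form
\[
Q(x)=\sum_{i=1}^{3}\bigl(x_{2i-1}^2+x_{2i-1}x_{2i}+x_{2i}^2\bigr)
\]
and its non-degenerate alternating bilinear form $\langle x,y\rangle=Q(x+y)+Q(x)+Q(y)$. The graph $\VO$ has vertex set $V$, and distinct vertices $x,y$ are adjacent when $Q(x+y)=0$. Translations are automorphisms. See~\cite{BvM} for background on this graph and for the standard techniques used in the next proof.

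For $X\subseteq V$ put $s(X)=\sum_{x\in X}(-1)^{Q(x)}$. This sum is multiplicative over orthogonal direct sums of subspaces. In particular $s(V)=(1-3)^3=-8$, so every vertex has $27$ neighbours and $36$ non-neighbours.

\begin{lemma}
\label{lem:VO}
$\VO$ is a $(J_5,J_7;64)$-graph.
\end{lemma}

\begin{proof}
After a translation, a triangle has the form $\{0,a,b\}$. Suppose that it has a common neighbour $c\ne a+b$. Then $a,b,c$ span a $3$-dimensional subspace $U$ on which $Q$ vanishes, so $U=U^\perp$. For $x\notin U$, the function $u\mapsto Q(x+u)=Q(x)+\langle x,u\rangle$ takes both values equally often on $U$, so $s(x+U)=0$. This gives $s(V)=s(U)=8$, which is false. Hence a triangle has at most one common neighbour.

After a translation, an independent $5$-set has the form $\{0,a_1,\dots,a_4\}$, with $Q(a_i)=1$ and $\langle a_i,a_j\rangle=1$ for $i\ne j$. The Gram matrix of the $a_i$ is its own inverse over $\F$. So they span a $4$-dimensional subspace $W$ with $V=W\oplus W^\perp$. On a sum of $k$ of the $a_i$ the form $Q$ takes the value $k+\binom k2$, whence $s(W)=1-4-6+4+1=-4$. Thus $s(W^\perp)=2$, which means that exactly one of the four vectors $w\in W^\perp$ has $Q(w)=1$.

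A common non-neighbour $x$ of the $5$-set satisfies $Q(x)=1$ and $\langle x,a_i\rangle=1$ for all $i$. The vector $\sigma=a_1+\dots+a_4$ satisfies $Q(\sigma)=0$ and $\langle\sigma,a_i\rangle=1$ for all $i$. So $x=\sigma+w$ with $w\in W^\perp$ and $Q(w)=Q(x)=1$, and there is only one such vector.
\end{proof}

\subsection{Extremal graphs on 64 vertices}

Throughout this subsection, $G$ is an arbitrary $(J_5,J_7;64)$-graph. By Corollary~\ref{cor:64}, every triangle of $G$ has exactly one common neighbour, which we call its \emph{apex}. A set $D$ of vertices is \emph{closed} if it contains the apex of every triangle in $G[D]$.

We show that a triangle determines the neighbours of its apex, and that all of $G$ arises from $14$ vertices by taking apexes. The first property is familiar from the theory of locally polar spaces~\cite{BH}. Here it follows at once from the Ramsey conditions.

\begin{lemma}
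\label{lem:parity}
A vertex outside a $4$-clique of $G$ has either $0$ or $2$ neighbours in that clique.
\end{lemma}

\begin{proof}
Let $x$ lie outside the clique $\{u,v,a,a'\}$. Three neighbours would give a triangle with two apexes. Suppose that $u$ is the only neighbour of $x$ in the clique. The common neighbours of $u$ and $v$ induce a matching that consists of $aa'$ and four more edges. If $bb'$ is one of these four, then $x$ is not adjacent to both $b$ and $b'$, because the apex of $\{u,b,b'\}$ is $v$. Choose a non-neighbour of $x$ on each of the four edges. Together with $x,a,a'$, they form seven vertices that span only the edge $aa'$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:seed}
There is a set $S$ of $14$ vertices such that the isomorphism type of $G[S]$ does not depend on $G$, and the only closed set containing $S$ is $V(G)$.
\end{lemma}

\begin{proof}
Fix an edge $uv$. Let $C$ be the set of its common neighbours, and let $a_i^0a_i^1$ ($1\le i\le 5$) be the edges of $G[C]$. Put
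\[
A=N(u)\cap\overline N(v),\qquad B=N(v)\cap\overline N(u),
\]
so that $|A|=|B|=27-11=16$. Apply Lemma~\ref{lem:parity} to the cliques $\{u,v,a_i^0,a_i^1\}$. It shows that each $y\in A\cup B$ has exactly one neighbour $a_i^{w_i}$ on the $i$-th edge, and this defines a word $w(y)=(w_1,\dots,w_5)\in\F^5$. Different vertices have different words, since the independent $5$-set $\{a_i^{1+w_i}:1\le i\le 5\}$ has at most one common non-neighbour.

Let $y\in A$, let $a$ be its neighbour on the $i$-th edge, and let $y^*$ be the apex of $\{u,y,a\}$. Then $y^*\ne v$, as $y$ is not adjacent to $v$. Also $y^*\notin C$, as the only neighbour of $a$ in $C$ is not adjacent to $y$. So $y^*\in A$. Since $a$ is the only common neighbour of $\{u,y,y^*\}$, the word $w(y^*)$ arises from $w(y)$ by changing all positions except the $i$-th. The five words of weight $4$ span the subspace $E$ of the $16$ words of even weight. Repeating this step from any one $y\in A$, we therefore reach vertices with all the words in $w(y)+E$, that is, all $16$ vertices of $A$. Hence $w(A)$ is a coset of $E$, and a closed set that contains $u$, $C$ and one vertex of $A$ contains $A$. The same holds for $v$ and $B$.

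The cosets $w(A)$ and $w(B)$ are different, so there are $y\in A$ and $y'\in B$ whose words differ only in the first position. After interchanging the names $a_i^0$ and $a_i^1$ where necessary, $w(y)=00000$ and $w(y')=10000$. The vertices $y$ and $y'$ are adjacent, since otherwise $y,y',a_1^1,\dots,a_5^1$ would span only one edge. All adjacencies within
\[
S=\{u,v,y,y'\}\cup C
\]
are now specified, independently of $G$.

Let $D\supseteq S$ be closed. Then $D$ contains $A$ and $B$, and hence $N(u)\cup N(v)$. Let $z$ be any other vertex. It has a neighbour $a\in C$, since otherwise $z,a_1^1,a_1^0,\dots,a_5^0$ would span only one edge. Let $a'$ be the neighbour of $a$ in $C$. By Lemma~\ref{lem:parity}, applied to $K=\{u,v,a,a'\}$, the vertex $z$ is also adjacent to $a'$. In the matching induced by the common neighbours of $a$ and $z$, choose an edge $xx'$ not containing $a'$. Both $x$ and $x'$ lie outside $K$ and are adjacent to $a$ but not to $a'$. By Lemma~\ref{lem:parity}, each is adjacent to $u$ or $v$, and so lies in $D$. As $z$ is the apex of $\{a,x,x'\}$, it lies in $D$ too.
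\end{proof}

\subsection{Results}

\begin{theorem}
$\ram{5}{6}=37$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:VO}, the $36$ non-neighbours of a vertex of $\VO$ induce a $(J_5,J_6;36)$-graph, known as $NO_6^-(2)$. Theorem~\ref{thm:ub} gives the matching upper bound.
\end{proof}

\begin{theorem}
$\ram{5}{7}=65$, and every $(J_5,J_7;64)$-graph is isomorphic to $\VO$.
\end{theorem}

\begin{proof}
The value follows from Corollary~\ref{cor:64} and Lemma~\ref{lem:VO}. Let $G$ and $G'$ be $(J_5,J_7;64)$-graphs, and let $S\subseteq V(G)$ be as in Lemma~\ref{lem:seed}. By that lemma, $G[S]$ is isomorphic to an induced subgraph of $G'$. Choose a maximal set $D\supseteq S$ for which there is an isomorphism $f$ from $G[D]$ onto an induced subgraph of $G'$.

Suppose that a triangle $T\subseteq D$ has its apex $z$ outside $D$. Then $T$ has no common neighbour in $D$, so the apex $z'$ of $f(T)$ lies outside $f(D)$. By Lemma~\ref{lem:parity}, a vertex $x\in D\setminus T$ is adjacent to $z$ if and only if it has exactly one neighbour in $T$. Likewise, $f(x)$ is adjacent to $z'$ if and only if it has exactly one neighbour in $f(T)$. Hence $f$ extends by $z\mapsto z'$, contrary to the choice of $D$.

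So $D$ is closed, and $D=V(G)$ by Lemma~\ref{lem:seed}. Thus $G\cong G'$, and we may take $G'=\VO$.
\end{proof}

\section{Further research}
\label{sect:further}

Facts~\ref{fact:46} and~\ref{fact:55} are used only in Theorem~\ref{thm:ub} and Corollary~\ref{cor:64}, and they are the only places where a computation enters.

\begin{problem}
Find short proofs by hand of Facts~\ref{fact:46} and~\ref{fact:55}.
\end{problem}

Our argument does not decide whether $NO_6^-(2)$ is the only $(J_5,J_6;36)$-graph, a question raised in~\cite{GV}. At order $36$ the degree bounds are not tight, so we have no counterpart of the equality case of Corollary~\ref{cor:64}.

\end{document}
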